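# A short Galerkin proof of existence for slightly compressible visco-elasto-plastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an Eulerian model of visco-elasto-plasticity, Eiter proved the existence of weak solutions with stress diffusion and of energy-variational solutions without it. His proof solves an infinite-dimensional saddle-point problem at each step of a time discretization. We obtain both theorems from one sequence of ordinary differential equations and one passage to the limit. The Galerkin spaces are spanned by test functions of finite dissipation, and they contain the stress rather than the strain. A single inequality then yields the a priori bounds, compactness in time and the limit formulation. The proof also removes two hypotheses from the theorem on weak solutions: the stored energy need not be quadratic, and the dissipation potential need not be finite near zero.

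## 1. The problem and the result

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, let $T,\rho>0$ and $\gamma\ge0$, and put $Q=(0,T)\times\Omega$. Write $\mathrm{Sym}$ for the symmetric $3\times3$ matrices, $\operatorname{dev}$ for the trace-free part, and $\varepsilon(v),W(v)$ for the symmetric and skew parts of $\nabla v$. Matrices carry the Frobenius norm, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

The model of [1] for the velocity $v$, the elastic strain $E$ and the stress $\Sigma=D\varphi(E)$ is

$$
\begin{aligned}
\rho\big(\partial_tv+v\cdot\nabla v+\tfrac12(\operatorname{div}v)v\big)&=\operatorname{div}\big(\mathbb L\varepsilon(v)+\Sigma+\varphi(E)I\big)+f,\\
\partial_tE+v\cdot\nabla E+EW(v)-W(v)E+\partial\mathcal P(\operatorname{dev}\Sigma)&\ni\varepsilon(v)+\gamma\Delta\Sigma .
\end{aligned}
$$

There is no slip on a measurable set $\Gamma_D\subset\partial\Omega$ and perfect slip on its complement. If $\gamma>0$, then $\Sigma$ satisfies a homogeneous Neumann condition. Put

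$$V=\{v\in H^1(\Omega;\mathbb R^3):\ v=0\text{ on }\Gamma_D,\ v\cdot\mathbf n=0\text{ on }\partial\Omega\}.$$

We use the hypotheses of [1], with the same labels.

- **(A1)** If $\Gamma_D$ is a null set, then $\Omega$ has no rigid symmetry. Thus $V$ contains no nonzero infinitesimal rigid motion.
- **(A2)** $f\in L^1(0,T;L^2(\Omega;\mathbb R^3))$.
- **(A3)** $\mathbb L:\mathrm{Sym}\to\mathrm{Sym}$ is linear, and $\mathbb LA:A>0$ for $A\ne0$.
- **(A4)** $\mathcal P$ is a convex, lower semicontinuous, $[0,\infty]$-valued functional on the trace-free fields in $L^1(\Omega;\mathrm{Sym})$, and $\mathcal P(0)=0$. We write $P(S)=\mathcal P(\operatorname{dev}S)$.
- **(A5)** $\varphi\in C^3(\mathrm{Sym};[0,\infty))$ satisfies $D^2\varphi\ge\kappa>0$ and $|D^3\varphi|\le M$, and $D\varphi(E)$ commutes with $E$.
- **(A6)** $E\mapsto P(D\varphi(E))$ is convex and lower semicontinuous on $L^2(\Omega;\mathrm{Sym})$.

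By (A1), (A3) and Korn's inequality, we may fix $\mu>0$ with

$$\int_\Omega\mathbb L\varepsilon(v):\varepsilon(v)\ge\mu\|\nabla v\|^2\qquad(v\in V).\tag{1}$$

States $U=(v,E)$ lie in $H=L^2(\Omega;\mathbb R^3\times\mathrm{Sym})$. Spatial test functions lie in

$$Y=\{\Phi=(\psi,\Psi)\in C^1(\overline\Omega;\mathbb R^3\times\mathrm{Sym}):\psi\in V\}.$$

We give $H$ the inner product $\langle U,\Phi\rangle=\int_\Omega\rho v\cdot\psi+E:\Psi$. With $\Sigma=D\varphi(E)$ and $B(v,E)=(\operatorname{div}v)E-EW(v)+W(v)E$, define

$$
\begin{aligned}
\mathcal E(U)&=\int_\Omega\tfrac\rho2|v|^2+\varphi(E),\\
\mathcal D(U)&=\int_\Omega\mathbb L\varepsilon(v):\varepsilon(v)+\gamma|\nabla\Sigma|^2-f\cdot v,\\
\mathcal N(U;\Phi)&=\int_\Omega\tfrac\rho2(\operatorname{div}v)\,v\cdot\psi+\rho\,v\otimes v:\nabla\psi-(\mathbb L\varepsilon(v)+\Sigma):\varepsilon(\psi)-\varphi(E)\operatorname{div}\psi+f\cdot\psi\\
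&\quad+\int_\Omega B(v,E):\Psi+(v\cdot\nabla\Psi):E+\varepsilon(v):\Psi-\gamma\nabla\Sigma\cdot\nabla\Psi,\\
\mathcal K(\Phi)&=\frac M\kappa\|\nabla\psi\|_\infty+\|\operatorname{div}\psi\|_\infty+\frac5{\kappa\mu}\|\Psi\|_\infty^2 .
\end{aligned}
$$

Terms with a factor $\gamma$ are omitted if $\gamma=0$. A *test function* is a $\Phi\in C^1([0,T]\times\overline\Omega)$ with $\Phi(t)\in Y$ for all $t$. Both solution concepts of [1] are expressed by the inequality

$$
\Big[e-\langle U,\Phi\rangle\Big]_s^t+\int_s^t\Big(\langle U,\partial_t\Phi\rangle+\mathcal D(U)+\mathcal N(U;\Phi)+P(\Sigma)-P(\Psi)\Big)\le\int_s^t\mathcal K(\Phi)\big(e-\mathcal E(U)\big).\tag{EV}
$$

For an *energy-variational solution*, $e$ is a function of bounded variation with $e\ge\mathcal E(U)$ a.e. For a *weak solution*, $e=\mathcal E(U)$, and (EV) also holds at $s=0$ with $U(0)=U_0$. In [1], (EV) is required only for almost all $s<t$ and for test functions vanishing near $T$.

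**Theorem 1.** *Let $\gamma\ge0$. Assume (A1)–(A5), and also (A6) if $\gamma=0$. Let $U_0=(v_0,E_0)$ satisfy $\mathcal E(U_0)<\infty$. Then there are a bounded measurable $U=(v,E):[0,T]\to H$ and $e\in BV([0,T])$ with*

$$v\in L^2(0,T;V),\quad P(\Sigma)\in L^1(0,T),\quad \mathcal E(U)\le e\ \text{a.e.},\quad U(0)=U_0,\quad e(0)=\mathcal E(U_0),$$

*such that (EV) holds for all $0\le s<t\le T$ and all test functions. Moreover:*

**(a)** *If $\gamma>0$, then $E,\Sigma\in L^2(0,T;H^1)$ and $e=\mathcal E(U)$ a.e. Thus $U$ is a weak solution.*

**(b)** *The constant $c=\mathcal E(U_0)-e(0+)$ is nonnegative. With $\tilde e=e+c$, the pair $(U,\tilde e)$ also satisfies (EV) for all $s<t$, and $\tilde e(0+)=\mathcal E(U_0)$.*

Section 4 shows that $c=0$ when the initial stress is compatible with $\mathcal P$, and that $c=0$ is impossible for some other data.

### Previous results

The best previous results are the two main theorems of Eiter [1].

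- **[1, Theorem 3.5]** is the case $\gamma=0$. Under (A1)–(A6), it gives an energy-variational solution with the weight $\mathcal K$ above, whose energy variable tends to $\mathcal E(U_0)$ as $t\downarrow0$.
- **[1, Theorem 3.3]** gives weak solutions for $\gamma>0$ under two extra hypotheses: (A5′), that $\varphi$ is a positive definite quadratic form, and (A6′), that $\mathcal P$ is finite on a $C^1$-ball around zero.

In [1], (A5′) is treated as a special case of (A5), and the proof uses the commutation property in (A5). That property is not automatic for quadratic energies. Proposition 3 shows that it must be read as part of the hypothesis.

The saddle-point scheme of [1] comes from [2,3]. It also underlies the later abstract theorem of Eiter, Lasarzik and Śliwiński [4], who remark that other approximations might avoid its auxiliary weight. I know of no other proof of the two theorems. For an incompressible model with quadratic energy, Eiter, Hopf and Mielke [5] take a Galerkin limit and then remove a smoothing of $\mathcal P$. The further limit $\gamma\to0$ is taken in [6].

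### What is new

Theorem 1 contains both theorems of [1] and removes (A5′) and (A6′). The restriction to quadratic energies is identified in [1, Remark 4.4] as a limitation of the scheme. For example, $\varphi(E)=\frac12|E|^2+(1+|E|^2)^{3/2}$ is now allowed for $\gamma>0$, with any $\mathcal P$ satisfying (A4).

The main contribution is the simpler proof.

| Task | In [1] | Here |
|---|---|---|
| Approximation | Time discretization and a minimax theorem | An ODE |
| Solvability | A second weight and a convexification of all nonlinear terms | A positive definite mass matrix |
| Compactness | Two increment estimates and a discrete Aubin–Lions theorem | The theorems of Helly and Rellich |
| Passage to the limit | One for each theorem | One for both |
| Time-dependent tests | Interpolants, discrete integration by parts and a lemma recovering pointwise inequalities | A Riemann sum |

Two computations are shared with [1] and are proved again below: the cancellation (5) and the convexity argument in Step 3. Galerkin approximation in the derivative of the energy is a known idea [7,8,9]. The use of convexity to obtain strong convergence is in the spirit of Alt and Luckhaus [7], and the use of Helly's theorem is familiar from rate-independent systems [11].

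## 2. Preliminaries

Besides Carathéodory's existence theorem for ODEs and basic facts on Sobolev spaces, we use three standard results.

**Helly's theorem.** A uniformly bounded sequence of real functions on $[0,T]$ with uniformly bounded variation has a subsequence that converges at every point to a function of bounded variation.

**Lower semicontinuity (L).** Let $X$ be a separable Hilbert space and $G:X\to(-\infty,\infty]$ convex and lower semicontinuous. Then $u\mapsto\int_s^tG(u)$ is weakly lower semicontinuous on $L^2(s,t;X)$. This follows from the lemmas of Fatou and Mazur.

**The proximal map** [10]. For $S\in L^2(\Omega;\mathrm{Sym})$, let $J_nS$ minimize $P+\frac n2\|\cdot-S\|^2$ over $L^2(\Omega;\mathrm{Sym})$. Then $J_n$ is $1$-Lipschitz and $A_nS:=n(S-J_nS)\in\partial P(J_nS)$. Consequently,

$$\int_\Omega A_nS:(S-\Psi)\ge P(J_nS)-P(\Psi)+n\|S-J_nS\|^2.\tag{2}$$

Next we record some consequences of (A5). Let $\varphi^*$ be the convex conjugate of $\varphi$. It is superlinear because $\varphi$ is finite. The map $D\varphi$ is a $C^2$ diffeomorphism of $\mathrm{Sym}$. Its inverse $D\varphi^*$ is $\kappa^{-1}$-Lipschitz and has positive definite derivative. Taylor's formula gives

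$$|E|^2+|D\varphi(E)|\le C(1+\varphi(E)),\tag{3}$$

and therefore

$$|\mathcal N(U;\Phi)|\le C\|\Phi\|_{C^1}\big(1+\mathcal E(U)+\|\nabla v\|^2+\gamma\|\nabla\Sigma\|^2+\|f\|\big).\tag{4}$$

Finally, if $Z=(v,\Sigma)\in Y$ and $U=(v,E)$ with $E=D\varphi^*(\Sigma)$, then

$$\mathcal N(U;Z)=-\mathcal D(U).\tag{5}$$

Indeed, $E:\Sigma-\varphi(E)=\varphi^*(\Sigma)$ and $(v\cdot\nabla\Sigma):E=v\cdot\nabla[\varphi^*(\Sigma)]$, so

$$\mathcal D(U)+\mathcal N(U;Z)=\int_\Omega\operatorname{div}\Big(\big(\tfrac\rho2|v|^2+\varphi^*(\Sigma)\big)v\Big)+\int_\Omega W(v):(\Sigma E-E\Sigma).\tag{6}$$

The first integral vanishes because $v\cdot\mathbf n=0$, and the second by (A5).

## 3. Proof of Theorem 1

### Step 1. The ODE

Let $Y_P=\{\Phi\in Y:P(\Psi)<\infty\}$. The graph $\{(\Phi,P(\Psi)):\Phi\in Y_P\}$ is a subset of the separable metric space $Y\times\mathbb R$. Hence there are $\Phi_0=0,\Phi_1,\Phi_2,\ldots\in Y_P$ such that the points $(\Phi_k,P(\Psi_k))$ are dense in it. Put $Y_n=\operatorname{span}\{\Phi_0,\dots,\Phi_n\}$.

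For $n\ge1$ we seek $Z_n=(v_n,\Sigma_n):[0,T]\to Y_n$ such that $U_n=(v_n,E_n)$, with $E_n=D\varphi^*(\Sigma_n)$, satisfies

$$\langle\partial_tU_n,\Phi\rangle=\mathcal N(U_n;\Phi)-\int_\Omega A_n\Sigma_n:\Psi\qquad(\Phi\in Y_n).\tag{7}$$

For $Z_n(0)$ take a minimizer on $Y_n$ of the coercive function

$$\Phi\mapsto\int_\Omega\big(\tfrac\rho2|\psi|^2+\varphi^*(\Psi)\big)-\langle U_0,\Phi\rangle .$$

The Euler–Lagrange equation and the convexity of $\mathcal E$ give

$$
\begin{gathered}
\langle U_n(0)-U_0,\Phi\rangle=0\qquad(\Phi\in Y_n),\\
\mathcal E(U_n(0))\le\mathcal E(U_0)+\langle U_n(0)-U_0,Z_n(0)\rangle=\mathcal E(U_0).
\end{gathered}\tag{8}
$$

In a basis of $Y_n$, equation (7) reads $\mathsf M(z)\dot z=F(z)+g(t)$, with $\mathsf M,F$ continuous and $g$ integrable. The matrix $\mathsf M$ represents the positive definite form $\int_\Omega\rho|\psi|^2+D^2\varphi^*(\Sigma_n)[\Psi,\Psi]$. By Carathéodory's theorem there is an absolutely continuous solution, which continues as long as it stays bounded.

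Fix $k\le n$ and test (7) with $Z_n-\Phi_k$. Since $\langle\partial_tU_n,Z_n\rangle=\frac d{dt}\mathcal E(U_n)$, formulas (5) and (2) give

$$
\frac d{dt}\big(\mathcal E(U_n)-\langle U_n,\Phi_k\rangle\big)+\mathcal D(U_n)+\mathcal N(U_n;\Phi_k)+P(J_n\Sigma_n)+n\|\Sigma_n-J_n\Sigma_n\|^2\le P(\Psi_k).\tag{9}
$$

From now on we use (9) in place of the equation.

Take $k=0$. Using (1), the bound $\int_\Omega f\cdot v_n\le C\|f\|(1+\mathcal E(U_n))$ and Gronwall's lemma, we obtain

$$
\sup_t\mathcal E(U_n)+\int\Big(\|\nabla v_n\|^2+\gamma\|\nabla\Sigma_n\|^2+P(J_n\Sigma_n)+n\|\Sigma_n-J_n\Sigma_n\|^2\Big)\,dt\le C\tag{10}
$$

on the interval of existence, with $C$ independent of $n$. By (3), $U_n$ is uniformly bounded in $H$ and $Z_n$ in $L^1(\Omega)$. Since $Y_n$ is finite-dimensional, the solution exists on $[0,T]$.

### Step 2. Compactness

For fixed $k$, the functions $\mathcal E(U_n)-\langle U_n,\Phi_k\rangle$, $n\ge k$, are uniformly bounded. By (9), (4) and (10), the positive parts of their derivatives are bounded in $L^1(0,T)$. Their variations are therefore bounded too. Helly's theorem and a diagonal argument give a subsequence along which, for every $t\in[0,T]$ and every $k$,

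$$\mathcal E(U_n(t))\to e(t)\qquad\text{and}\qquad\langle U_n(t),\Phi_k\rangle\ \text{converges}.$$

All these limits have bounded variation in $t$. We may also assume that

$$U_n\overset{*}{\rightharpoonup}U=(v,E)\ \text{ in }L^\infty(0,T;H),\qquad v_n\rightharpoonup v\ \text{ in }L^2(0,T;V).$$

By (L), $\int_s^t\mathcal E(U)\le\int_s^te$ for all $s<t$, so $\mathcal E(U)\le e$ a.e.

Let $H_P$ be the closed span of the $\Phi_k$ in $H$, and let $\Pi$ be the orthogonal projection onto it. The space $H_P$ contains $Y_P$, and hence $L^2(\Omega;\mathbb R^3)\times\{0\}$. For every $t$, the bounded sequence $\Pi U_n(t)$ converges weakly. Its limit is $\Pi U(t)$ for a.e. $t$ by dominated convergence, and is $\Pi U_0$ at $t=0$ by (8). We can thus choose a bounded representative of $U$ with

$$U(0)=U_0,\qquad\Pi U_n(t)\rightharpoonup\Pi U(t)\quad\text{for every }t.\tag{11}$$

Each $\langle U,\Phi_k\rangle$ has bounded variation, so $\Pi U$ is weakly continuous at all but countably many times.

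By Rellich's theorem, $H$ embeds compactly in $(H^1)^*$. Hence (11) and dominated convergence give $\Pi(U_n-U)\to0$ in $L^2(0,T;(H^1)^*)$. It follows that

$$\int_0^T\langle U_n-U,b_n\rangle\to0\quad\text{whenever $b_n$ is $H_P$-valued and bounded in }L^2(0,T;H^1).\tag{12}$$

The choice $b_n=(v_n-v,0)$ shows that $v_n\to v$ in $L^2(Q)$.

If $\gamma>0$, then $Z_n$ is bounded in $L^2(0,T;H^1)$ by (10), its $L^1$ bound and Poincaré's inequality. Strong convexity gives

$$\mathcal E(U_n)-\mathcal E(U)+\tfrac\kappa2\|E_n-E\|^2\le\langle U_n-U,Z_n\rangle .$$

Integrate in time and use (12) with $b_n=Z_n$. Since $e\ge\mathcal E(U)$, we obtain both $e=\mathcal E(U)$ a.e. and $E_n\to E$ in $L^2(Q)$. Then $\Sigma_n\to\Sigma=D\varphi(E)$ in measure, and hence weakly in $L^2(0,T;H^1)$. As $D\varphi^*$ is Lipschitz, also $E\in L^2(0,T;H^1)$. This proves the regularity and the identity in (a).

### Step 3. The limit for constant test functions

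Fix $s<t$ and $\Phi=\Phi_k$. Put $K=\mathcal K(\Phi)$ and $\beta=\frac5{2\mu}\|\Psi\|_\infty^2$, and split

$$\mathcal D(U)+\mathcal N(U;\Phi)+K\mathcal E(U)=q(v,E)+\int_\Omega h(x,E)+\gamma\|\nabla\Sigma\|^2+\ell(U),\tag{13}$$

where

$$
\begin{aligned}
q(v,E)&=\int_\Omega\mathbb L\varepsilon(v):\varepsilon(v)+B(v,E):\Psi+\beta|E|^2,\\
h(x,E)&=(K-\operatorname{div}\psi)\varphi(E)-D\varphi(E):\varepsilon(\psi)-\beta|E|^2,\\
\ell(U)&=\int_\Omega\tfrac\rho2(\operatorname{div}v)\,v\cdot\psi+\rho\,v\otimes v:\nabla\psi+(v\cdot\nabla\Psi):E+K\tfrac\rho2|v|^2\\
&\quad+\int_\Omega f\cdot(\psi-v)-\mathbb L\varepsilon(v):\varepsilon(\psi)+\varepsilon(v):\Psi-\gamma\nabla\Sigma\cdot\nabla\Psi .
\end{aligned}
$$

Each term in the first line of $\ell$ is bilinear with a factor $v$, and $v_n$ converges strongly. The second line is affine in $(v,\gamma\nabla\Sigma)$. Thus $\int_s^t\ell(U_n)\to\int_s^t\ell(U)$.

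The other terms are convex. First,

$$|B(v,E)|\le\big(\sqrt3\,|\varepsilon(v)|+2|W(v)|\big)|E|\le\sqrt7\,|\nabla v||E|,$$

and $7\|\Psi\|_\infty^2\le4\mu\beta$. By (1), the continuous quadratic form $q$ on $V\times L^2$ is nonnegative, hence convex. Second,

$$D_E^2h\ge\kappa\big(K-\|\operatorname{div}\psi\|_\infty\big)-M\|\nabla\psi\|_\infty-2\beta=0 .$$

In particular $h\ge-C(1+|E|)$, so $E\mapsto\int_\Omega h(x,E)$ is convex and, by Fatou's lemma, lower semicontinuous on $L^2$. By (L), the time integral of (13) is therefore lower semicontinuous along our sequence.

Next we claim that

$$\int_s^tP(\Sigma)\le\liminf_n\int_s^tP(J_n\Sigma_n).\tag{14}$$

By (10), $J_n\Sigma_n-\Sigma_n\to0$ in $L^2(Q)$. If $\gamma>0$, then $J_n\Sigma_n\rightharpoonup\Sigma$, and we apply (L) to $P$. If $\gamma=0$, the Lipschitz continuity of $D\varphi^*$ gives $D\varphi^*(J_n\Sigma_n)\rightharpoonup E$ in $L^2(Q)$, and we apply (L) to $P\circ D\varphi$, using (A6). This proves (14), and also $P(\Sigma)\in L^1(0,T)$.

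Now add $K\mathcal E(U_n)$ to both sides of (9), drop the term $n\|\Sigma_n-J_n\Sigma_n\|^2$, integrate over $(s,t)$ and let $n\to\infty$. With

$$G(r,\Phi)=\Big(\mathcal D(U)+\mathcal N(U;\Phi)+P(\Sigma)-\mathcal K(\Phi)\big(e-\mathcal E(U)\big)\Big)(r),$$

we obtain

$$e(t)-e(s)-\langle U(t)-U(s),\Phi\rangle+\int_s^tG(r,\Phi)\,dr\le(t-s)P(\Psi).\tag{15}$$

By (4) and the density in the graph, (15) extends from the $\Phi_k$ to all $\Phi\in Y_P$. By (8), $e(0)\le\mathcal E(U_0)$. Redefining $e(0)=\mathcal E(U_0)$ therefore preserves (15).

### Step 4. Time-dependent test functions

Let $\Phi$ be a test function. We may assume $\int_s^tP(\Psi)<\infty$, since otherwise (EV) is trivial. Then $\Phi(r)\in H_P$ for almost every $r\in[s,t]$, and by continuity for every such $r$. Hence $\partial_t\Phi(r)\in H_P$ as well.

Divide $[s,t]$ into $m$ equal intervals $I_j=[t_{j-1},t_j]$. Choose $r_j\in I_j$ such that $P(\Psi(r_j))$ is at most the mean of $P(\Psi)$ over $I_j$. Define step functions by

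$$\Phi^m=\Phi(r_j)\ \text{ on }I_j,\qquad U^m=\begin{cases}U(t_{j-1})&\text{on }(t_{j-1},r_j),\\ U(t_j)&\text{on }(r_j,t_j).\end{cases}$$

Then

$$\langle U(t_j)-U(t_{j-1}),\Phi(r_j)\rangle=\big[\langle U,\Phi\rangle\big]_{t_{j-1}}^{t_j}-\int_{I_j}\langle U^m,\partial_t\Phi\rangle .$$

Applying (15) on $I_j$ with $\Phi(r_j)$ and summing over $j$ gives

$$\big[e-\langle U,\Phi\rangle\big]_s^t+\int_s^t\Big(\langle U^m,\partial_t\Phi\rangle+G(r,\Phi^m(r))\Big)\,dr\le\int_s^tP(\Psi).$$

As $m\to\infty$, we have $\Phi^m\to\Phi$ in $Y$, uniformly in time. Also $\Pi U^m(r)\rightharpoonup\Pi U(r)$ for a.e. $r$, by the weak continuity found in Step 2. Since $\partial_t\Phi\in H_P$, the bound (4) and dominated convergence yield (EV).

Finally, (15) with $\Phi=0$, $s=0$ and $t\downarrow0$ gives $c\ge0$. Adding $c$ to $e$ leaves the left side of (EV) unchanged and does not decrease the right side. This proves (b) and completes the proof. ∎

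## 4. Two points about the statement

This section is not needed for Theorem 1. It explains the constant in (b) and the commutation hypothesis.

### The initial energy

Definition 3.4 of [1], like Definition 2.1 of [4], prescribes no value for the energy variable at $t=0$. So Theorem 1(b) gives [1, Theorem 3.5] as stated. One may ask for more: that (EV) hold at $s=0$ with $U(0)=U_0$ and $e(0)=e(0+)=\mathcal E(U_0)$. This depends on the data. Put

$$R(U|\Phi)=\int_\Omega\tfrac\rho2|v-\psi|^2+\varphi(E)-E:\Psi+\varphi^*(\Psi),$$

and call $U_0$ *compatible* if $\inf_{\Phi\in Y_P}R(U_0|\Phi)=0$.

**Proposition 2.** *Assume the hypotheses of Theorem 1.*

1. *If $U_0$ is compatible, then $c=0$.*
2. *Assume (A6), and let $\mathcal P$ be the model potential of [1]: $\mathcal P(S)=\frac\nu2\|S\|^2$ if $|S|\le\sigma$ a.e., and $\mathcal P(S)=\infty$ otherwise, where $\nu,\sigma>0$. If $|\operatorname{dev}D\varphi(E_0)|\le\sigma$ a.e., then $U_0$ is compatible. Otherwise, no solution satisfies (EV) at $s=0$ with $U(0)=U_0$ and $e(0)=e(0+)$.*

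*Proof.* 1. Let $t\downarrow0$ through times at which $\mathcal E(U(t))\le e(t)$. For $\Phi\in Y_P$, (15) gives $\limsup R(U(t)|\Phi)\le R(U_0|\Phi)$. By strong convexity,

$$\|U-(\psi,D\varphi^*(\Psi))\|^2\le C\,R(U|\Phi).$$

Thus $\limsup\|U(t)-U_0\|^2\le C\,R(U_0|\Phi)$. Compatibility gives $U(t)\to U_0$, and lower semicontinuity gives $e(0+)\ge\mathcal E(U_0)$.

2. Suppose that $\Sigma_0=D\varphi(E_0)$ satisfies the bound. Let $\psi\in C_c^\infty$ approximate $v_0$ in $L^2$, and let $\Psi$ be a mollification of $\Sigma_0\mathbf 1_{\{|\Sigma_0|\le k\}}$, extended by zero. Then $\Phi\in Y_P$, and $R(U_0|\Phi)$ can be made arbitrarily close to $\int_{\{|\Sigma_0|>k\}}(\varphi(E_0)+\varphi^*(0))$. This tends to $0$ as $k\to\infty$.

Conversely, suppose that a solution as described exists. Test with $(0,\pm\Psi)$, constant near $t=0$, where $\|\Psi\|_\infty\le\sigma$. This shows that $E(t)\rightharpoonup E_0$ as $t\downarrow0$ outside a null set. The set $\{E:P(D\varphi(E))\le\nu\sigma^2|\Omega|/2\}$ contains $E(t)$ for a.e. $t$ and is weakly closed by (A6). It therefore contains $E_0$. ∎

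### Commutation cannot be dropped

**Proposition 3.** *Assume (A1) and (A3). Let $\gamma>0$, $f=0$, $\mathcal P=0$ and $\varphi(E)=\frac12\mathbb KE:E$, with $\mathbb K$ symmetric and positive definite. Suppose that some $A\in\mathrm{Sym}$ does not commute with $S=\mathbb KA$. Then there is $U_0\in C_c^\infty(\Omega;\mathbb R^3\times\mathrm{Sym})$ for which no weak solution exists.*

An example is $\varphi(E)=\frac12(|E|^2+E_{11}^2)$.

*Proof.* Take a ball compactly contained in $\Omega$ and a nonzero smooth function $\chi$ supported in it. Let $E_0=\chi A$, and choose $v_0\in C_c^\infty$ with $W(v_0)=SA-AS$ on the ball. Put $Z_0=(v_0,\mathbb KE_0)$ and

$$F(w)=\mathcal D(U_0+w)+\mathcal N(U_0+w;Z_0),\qquad w\in V\times H^1 .$$

This is a quadratic polynomial in $w$. By (6), its constant term is $\delta=|SA-AS|^2\int_\Omega\chi^2>0$. Its linear part has smooth, compactly supported coefficients, so integration by parts bounds it by $C\|w\|$. Its quadratic part is at least $\alpha\|\nabla w\|^2-C\|w\|(\|w\|+\|\nabla w\|)$ for some $\alpha>0$. Young's inequality gives $F(w)\ge\delta/2-C\mathcal E(w)$.

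Suppose that $U$ is a weak solution. Use (EV) with $s=0$ and a test function equal to $Z_0$ on $[0,T/2]$. For $y=\mathcal E(U-U_0)\ge0$ we obtain

$$y(t)+\frac{\delta t}2\le C\int_0^ty\qquad\text{for a.e. }t<T/2 .$$

Gronwall's lemma gives $y=0$ there, and then $\delta\le0$, a contradiction. ∎
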